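\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Complete Thermodynamic Characterization of the Long-Time\\
Thermal Grating Response of Supercooled Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The long-time density response of a supercooled liquid to an impulsive thermal grating is studied in non-equilibrium thermodynamics (NET), allowing for shear rigidity, any relaxation spectrum and any Prigogine-Defay ratio $\Pi$. The signals that NET permits are characterized completely. A normalized signal must obey one sum rule and the inequality $\Pi\ge\Pi_*$, where $\Pi_*$ is an explicit functional of a single trace. Conversely, every signal obeying the sum rule is realized for each $\Pi>\Pi_*$. The characterization yields sharp, spectrum-independent bounds on the apparent structural time and on the dip of the apparent thermal conductivity. The low-temperature plateau of the apparent structural time is obtained in closed form and is consistent with the value reported for glycerol.
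\end{abstract}

\maketitle

A liquid heated by a short, spatially periodic light pulse expands where it has been warmed, and the density modulation lasts until conduction has levelled the temperature. As long as the structure rearranges quickly the two steps are distinct. Impulsive stimulated thermal scattering (ISTS) then gives the structural time $\tau_\alpha$ from the rise of the signal and the thermal diffusivity from its decay \cite{yang}. On supercooling, $\tau_\alpha$ reaches the lifetime of the grating and both readings fail. The apparent diffusivity goes through a dip \cite{allain,dip}, the rise time stops growing, and a slow tail appears \cite{dileonardo}.
Cowen, Allain and Lallemand described this regime with one or several relaxing variables \cite{cowen,allain}. Di Leonardo {\it et al.} \cite{dileonardo} reproduced all three features in glycerol by solving numerically a NET model with 150 variables. They chose a particular spectrum, took the pressure to be uniform, and gave every variable the same ratio of volume change to entropy change. The second assumption neglects shear stresses, which relax on the same time scale as the enthalpy \cite{christensen}. The third amounts to a Prigogine-Defay ratio equal to one \cite{davies,ellegaard}.
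Later theories use general memory functions \cite{pick}, or separate Debye or Havriliak-Negami laws for the specific heat and the expansivity \cite{gandolfi}. They give the signal once the relaxation functions have been chosen, but quite different choices can fit the same trace \cite{gandolfi}. To our knowledge it has not been established which signals NET allows at all. Without this one cannot tell which features follow from thermodynamics, or what measurement would contradict local equilibrium in an extended parameter space, whose validity was left open in Ref.~\cite{dileonardo}.

In this work the three assumptions are removed and the allowed signals are determined. The result, Eqs.~(\ref{sumG}) and (\ref{pistar}), involves only the thermal diffusion rate and the static jumps between glass and liquid. From it we derive the flattening of the rise time, the dip and the fading of the tail, with bounds on the first two that cannot be improved. As in Ref.~\cite{dileonardo}, we assume linear response, Fourier conduction and a signal proportional to the density, and we neglect inertia because the acoustic transient is over.

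In a plane grating the displacement is parallel to the wave vector $q$. Let $\epsilon=-\delta\rho/\rho_0$ be the longitudinal strain, $\sigma$ the conjugate normal stress and $T$ the deviation from the mean temperature $T_0$. Let $\xi$ be a vector of $N$ internal variables, including those that relax the shear stress. To second order the thermodynamic potential per unit volume is
\begin{equation}
\label{phi}
\phi=-\frac{J\sigma^2}{2}-a\sigma T-\frac{cT^2}{2T_0}-\xi\cdot(v\sigma+hT)+\frac{\xi\cdot H\xi}{2},
\end{equation}
with $\epsilon=-\partial\phi/\partial\sigma$ and entropy $s=-\partial\phi/\partial T$. Here $J$, $a$ and $c$ are the unrelaxed {\it longitudinal} compliance, expansivity and specific heat \cite{christensen,noteshear}. The internal variables obey $\dot\xi=-\Lambda\,\partial\phi/\partial\xi$, and stability, Onsager reciprocity and the second law make $H$ and $\Lambda$ symmetric and positive definite \cite{degroot}. A linear change of $\xi$ therefore gives $H=1$ and $\Lambda={\rm diag}(1/\theta_i)$, where the $\theta_i$ are arbitrary positive times. Mechanical equilibrium requires $\sigma=0$, and the grating amplitudes satisfy
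\begin{eqnarray}
\nonumber
\epsilon&=&aT+v\cdot\xi,\\
\label{motion}
c\dot T+T_0\,h\cdot\dot\xi&=&-\lambda q^2T,\\
\nonumber
\theta_i\dot\xi_i&=&h_iT-\xi_i ,
\end{eqnarray}
where $\lambda$ is the thermal conductivity. The pulse sets $T(0)\ne0$ and $\xi(0)=0$ \cite{notefast}. The jumps from the unrelaxed to the relaxed coefficients are $\Delta c=T_0|h|^2$, $\Delta a=h\cdot v$ and $\Delta J=|v|^2$. We define
\begin{equation}
\delta=\frac{\Delta c}{c},\qquad A=\frac{\Delta a}{a},\qquad
\Pi=\frac{\Delta c\,\Delta J}{T_0(\Delta a)^2}\ge1,
\end{equation}
and take $\delta,A>0$. The model of Ref.~\cite{dileonardo} has $v$ parallel to $h$, that is $\Pi=1$. With shear rigidity $\Pi$ in general exceeds one even if its isobaric counterpart does not \cite{noteshear}.

From now on time is measured in units of $1/\Gamma_H=c/\lambda q^2$, so that the thermal rate is $1$ in the glass and $1/(1+\delta)$ in the liquid. We introduce the $(N+1)$-component vectors
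\[
\begin{array}{ll}
x=(T,\sqrt{T_0/c}\;\xi)/T(0),\quad & e=(1,0),\\[2pt]
g=(0,\sqrt{T_0/c}\;h), & w=(0,\sqrt{c/T_0}\;v/a),
\end{array}
\]
for which $|g|^2=\delta$, $w\cdot g=A$ and $|w|^2=\Pi A^2/\delta$. Equations (\ref{motion}) become $M\dot x=-x$ with $x(0)=e$ and
\begin{equation}
\label{M}
M=(e+g)(e+g)^{\rm T}+\Theta,
\end{equation}
where $\Theta={\rm diag}(0,\theta_1,\dots,\theta_N)$. The matrix $M$ is symmetric and positive definite. If $\tau_n$ are its distinct eigenvalues and $E_n$ the corresponding projectors, the temperature and the normalized signal $I=\epsilon/\epsilon(0)$ are
\begin{equation}
\label{signal}
\frac{T(t)}{T(0)}=\sum_n m_ne^{-t/\tau_n},\qquad I(t)=\sum_nG_ne^{-t/\tau_n},
\end{equation}
with $m_n=|E_ne|^2$ and $G_n=(e+w)\cdot E_ne$. Modes with $m_n=0$ are not excited and are omitted. Continuous spectra are treated in the same way \cite{notecont}. Since $Me=e+g$,
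\begin{equation}
\label{summ}
\sum m_n=1,\quad\sum m_n\tau_n=1,\quad\sum m_n(\tau_n-1)^2=\delta,
\end{equation}
\begin{equation}
\label{sumG}
\sum G_n=1,\qquad\sum G_n\tau_n=\int_0^\infty I\,dt=1+A .
\end{equation}
The Schwarz inequality $G_n^2\le m_n|E_n(e+w)|^2$ gives in addition
\begin{equation}
\label{chi}
\sum G_n^2/m_n\le1+\Pi A^2/\delta .
\end{equation}

These three conditions exhaust the content of the theory. Suppose that positive $\tau_n$, $m_n$ and real $G_n$ satisfy (\ref{summ})--(\ref{chi}). Put $M={\rm diag}(\tau_n)$, $e_n=\sqrt{m_n}$, $w_n=G_n/\sqrt{m_n}-e_n$ and $g=(M-1)e$. Then $|e|=1$, $g\cdot e=w\cdot e=0$, $|g|^2=\delta$, $w\cdot g=A$ and $|w|^2\le\Pi A^2/\delta$. The matrix $\Theta=M-(Me)(Me)^{\rm T}$ annihilates $e$, and
\[
y\cdot\Theta y=(y\cdot My)(e\cdot Me)-(y\cdot Me)^2>0
\]
for every $y$ not parallel to $e$. Its eigenvectors orthogonal to $e$ thus define internal variables with positive times $\theta_i$, and $M$ has the form (\ref{M}). If $|w|^2$ falls short of $\Pi A^2/\delta$, we add one variable with $g_i=0$ and $w_i^2$ equal to the deficit. It is never excited. The resulting model (\ref{phi}) has the prescribed $\delta$, $A$, $\Pi$ and produces the prescribed signal.

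The weights $m_n$ describe the temperature grating, which ISTS does not measure. The freedom in choosing them is the degeneracy between specific heat and expansivity met in fits \cite{gandolfi}. They can be eliminated by convex duality, as is customary in moment problems \cite{karlin}. Let $\mathcal P$ be the set of polynomials $P(\tau)$ of degree at most two that are non-negative for $\tau\ge0$. By (\ref{summ}) their average over $m$ is $\av{P}=P(1)+\delta P''/2$, whatever $m$ may be. We define $K$ and $\Pi_*$ by
\begin{equation}
\label{pistar}
K=1+\frac{\Pi_*A^2}{\delta}=\max_{P\in\mathcal P,\,P\ne0}\frac{\big[\sum_n|G_n|\sqrt{P(\tau_n)}\,\big]^2}{P(1)+\delta P''/2}.
\end{equation}
The scale of $P$ cancels, so the maximum is over two parameters. Our main result is the following.
{\it A sum of decaying exponentials is the signal of a NET liquid with parameters $\delta$, $A$, $\Pi$ only if it obeys (\ref{sumG}) and $\Pi\ge\Pi_*$. It is such a signal whenever it obeys (\ref{sumG}) and $\Pi>\Pi_*$.}

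The first half follows from (\ref{chi}), because $[\sum|G_n|\sqrt{P(\tau_n)}]^2\le\av{P}\sum G_n^2/m_n$. For the second half we keep only the modes with $G_n\ne0$ and maximize
\[
\Phi(P)=2\sum|G_n|\sqrt{P(\tau_n)}-\av{P}
\]
over $\mathcal P$. The number $\av P$ is also the average of $P$ over a gamma distribution of mean $1$ and variance $\delta$, so it bounds the coefficients of $P$ and a maximizer $P_*$ exists. Optimizing the scale of $P$ shows that $\max\Phi=K$ and $\sum|G_n|\sqrt{P_*(\tau_n)}=\av{P_*}=K$. No $P_*(\tau_n)$ vanishes, for otherwise adding a small constant to $P_*$ would increase $\Phi$. The weights $\nu_n=|G_n|/\sqrt{P_*(\tau_n)}$ then satisfy $\sum G_n^2/\nu_n=K$. The derivative of $\Phi$ at $P_*$ along any $Q\in\mathcal P$ cannot be positive, whence $\sum\nu_nQ(\tau_n)\le\av Q$. For $0<\eta<1$ it follows that
\[
\av Q-(1-\eta)\sum\nu_nQ(\tau_n)\ge\eta\av Q .
\]
Take $Q=1$, $Q=\tau$ and $Q=(\tau-y)^2$ with $y$ real. They show that the linear functional on the left has positive mass, mean and variance. It can therefore be represented by two positive weights at positive times, which may be chosen different from the $\tau_n$. We add these two modes, with $G=0$, to the weights $m_n=(1-\eta)\nu_n$. Then (\ref{summ}) holds and $\sum G_n^2/m_n=K/(1-\eta)$. If $\Pi>\Pi_*$, a small enough $\eta$ gives (\ref{chi}), and the construction of the previous paragraph completes the proof.

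A single thermal trace thus gives, together with $\Gamma_H$ and $\delta$, the best possible lower bound on $\Pi$, and hence on the mechanical jump $\Delta J$. If that bound exceeds the measured $\Pi$, no choice of internal variables can describe the liquid. In the other direction, a successful fit with $\Pi=1$ does not show that the liquid has $\Pi=1$, since the same signal occurs for every larger value.

A simpler consequence of (\ref{chi}) applies to any part of the signal. Let $0\le\chi(\tau)\le1$ select a component, of amplitude $B=\sum\chi(\tau_n)G_n$ and area $Y=\sum\chi(\tau_n)G_n\tau_n$. The vector $[2\chi(M)-1](e+w)$ is no longer than $e+w$. Its projections on the orthonormal vectors $e$ and $g/\sqrt\delta$ are $2B-1$ and $[2(Y-B)-A]/\sqrt\delta$. Bessel's inequality therefore gives \cite{notehcr}
\begin{equation}
\label{ellipse}
[2(Y-B)-A]^2+4\delta B(B-1)\le\Pi A^2 .
\end{equation}
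All components, at all temperatures, lie inside this ellipse. The choice $\chi=e^{-t/\tau}$ gives $B=I(t)$ and $Y=\int_t^\infty I\,dt'$, so (\ref{ellipse}) can also be tested on a trace without any fit or Laplace inversion.

For a tail of mean time $\tau_T=Y/B>1$, Eq.~(\ref{ellipse}) implies $2B(\tau_T-1)\le A+(\Pi A^2+\delta)^{1/2}$. Its amplitude must fade at least as fast as $1/\tau_T$. For a rising component, made of negative weights with $B=-R$ and $Y=-R\tau_R$, it implies
\begin{equation}
\label{rise}
\tau_R\le1+\frac{\sqrt{\Pi A^2-4\delta R(1+R)}-A}{2R}.
\end{equation}
This is the general form of the flattening. However large $\tau_\alpha$ becomes, a rise of given amplitude cannot be slower than (\ref{rise}).

For $\Pi>1$ and $\delta<8$ the bound is attained at every $\tau_R\ge1$. To see this, set $b=1+A(\tau_R-1)/\delta$ and $D=1+(\tau_R-1)^2/\delta$. Equality in (\ref{rise}) reads $4R(b+RD)=(\Pi-1)A^2/\delta$, which has one positive root $R$. The function
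\[
\ell(\tau)=1+2R+[A+2R(\tau_R-1)](\tau-1)/\delta
\]
has $\ell(\tau_R)=b+2RD$. We place the weight $m_R=R/\ell(\tau_R)<1/(2D)$ at $\tau_R$. What remains of the moments (\ref{summ}) has mass $1-m_R$, first moment $1-m_R\tau_R$ and Hankel determinant $\delta(1-m_RD)$. All three are positive, since $\tau_R<2D$ for $\delta<8$, so two further modes complete (\ref{summ}). Taking $G=-m\ell$ at $\tau_R$ and $G=m\ell$ at the other two times gives (\ref{sumG}), a rise of amplitude $R$, and equality in (\ref{chi}).

For $\Pi=1$ the restriction is stronger. In this case $w=(A/\delta)(M-1)e$, so that
\begin{equation}
\label{pinned}
G_n=\frac{A}{\delta}\,m_n(\tau_n-\tau^*),\qquad\tau^*=1-\frac{\delta}{A}.
\end{equation}
When $A>\delta$, as in glycerol, all modes faster than $\tau^*$ contribute to the rise and all slower ones to the decay. The boundary between the negative and positive regions of the rate distribution computed in Ref.~\cite{dileonardo} is therefore pinned at $\tau^*$, independently of $\tau_\alpha$ and of the shape of the spectrum.

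We turn to the dip, with $\Pi$ again arbitrary. Cooling is represented by multiplying all the $\theta_i$ by a growing factor at fixed $g$ and $w$. At high temperature the largest of them, $\theta_{\max}$, is small. Since (\ref{M}) is a rank-one perturbation of $\Theta$, all the $\tau_n$ but one are at most $\theta_{\max}$. The remaining one is the thermal mode. Its weight tends to $(1+A)/(1+\delta)$ as $\theta_{\max}\to0$, and the Rayleigh quotient of $e+g$ bounds its time from below:
\begin{equation}
1+\delta+\frac{\sum g_i^2\theta_i}{1+\delta}\le\tau_{\rm th}\le1+\delta+\theta_{\max}.
\end{equation}
The thermal rate thus starts by falling {\it below} its liquid value. For the opposite limit we use the Laplace transforms of (\ref{motion}), which have the familiar form \cite{pick,gandolfi}
\begin{equation}
\label{laplace}
\frac{\hat T(z)}{T(0)}=\frac1{1+z\hat c(z)},\qquad\hat I(z)=\frac{\hat a(z)}{1+z\hat c(z)},
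\end{equation}
with $\hat c=1+\sum g_i^2/(1+z\theta_i)$ and $\hat a=1+\sum w_ig_i/(1+z\theta_i)$. At low temperature $\hat c\to1$ for every $z>0$, so that $m$ concentrates at $\tau=1$. By (\ref{chi}) and the Schwarz inequality, the sum of the $|G_n|$ outside any neighborhood of $\tau=1$ also tends to zero. The thermal rate therefore ends at $1$, {\it above} its liquid value, and a dip occurs for every finite spectrum.

The depth of the dip is limited by the sum rule. Suppose that the signal has the observed structure \cite{dileonardo}: an exponential of time $\tau_{\rm th}$, a rise of amplitude $R\ge0$ and mean time $\tau_R\le\tau_{\rm th}$, and a tail of amplitude $B\ge0$ and mean time $\tau_T\ge\tau_{\rm th}$. Then (\ref{sumG}) gives
\[
1+A=\tau_{\rm th}+R(\tau_{\rm th}-\tau_R)+B(\tau_T-\tau_{\rm th})\ge\tau_{\rm th}.
\]
The conductivity inferred from $\tau_{\rm th}$ and the liquid specific heat consequently obeys
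\begin{equation}
\label{floor}
\frac{\lambda_{\rm app}}{\lambda}=\frac{1+\delta}{\tau_{\rm th}}\ge\frac{1+\delta}{1+A}.
\end{equation}
The floor is the ratio of the values of $a/c$ in the glass and in the liquid. For $A>\delta$ it is reached by a single variable with $\theta=(1+A)\tau^*$. Indeed $M$ then has determinant $\theta$ and trace $1+\delta+\theta$, so its eigenvalues are $\tau^*$ and $1+A$. By (\ref{pinned}) the first has zero weight, and $I=e^{-t/(1+A)}$.

The height of the plateau can be computed, for any $\Pi$, when the spectrum has a power-law wing. Assume that, as $\tau_\alpha\to\infty$,
\begin{equation}
\label{wing}
\hat c-1\simeq\varepsilon z^{-\beta},\qquad\hat a-1\simeq k\varepsilon z^{-\beta},
\end{equation}
with $\varepsilon\propto\tau_\alpha^{-\beta}$, $0<\beta<1$ and $k>1$. The relative errors are to vanish uniformly for $|z|\ge1/2$, up to the negative real axis. This holds for stretched exponential and Havriliak-Negami laws with a common wing exponent. If the two spectra are proportional, $k=A/\delta$; in general we now set $\tau^*=1-1/k$. Write $\hat a=a'+ia''$ and $\hat c=c'+ic''$ at $z=\gamma e^{-i\pi}$. Inversion of (\ref{laplace}) gives the weight per unit rate $\gamma=1/\tau$,
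\begin{equation}
\label{density}
G(\gamma)=\frac{a''(1-\gamma c')+\gamma a'c''}{\pi|1-\gamma\hat c|^2}.
\end{equation}
For $\gamma\ge1$ the numerator is
\[
\varepsilon\gamma^{-\beta}\sin(\pi\beta)\,[\,k-(k-1)\gamma+o(1)\,\gamma\,].
\]
Fix $\gamma_0$ between $1$ and $1/\tau^*$. For small $\varepsilon$, $G$ is positive on $[1,\gamma_0]$. For $\gamma\ge\gamma_0$ the denominator is $\pi(\gamma-1)^2[1+o(1)]$, and $|G|/\varepsilon$ is bounded by a multiple of $\gamma^{-1-\beta}$. We identify the rise with the negative weight at $\gamma>1$, which is all of the negative weight if $\Pi=1$. Dominated convergence and the substitution $u=1/(\gamma\tau^*)$ give
\begin{eqnarray}
\nonumber
R/\varepsilon&\to&\pi^{-1}(k-1)\sin(\pi\beta)\,(\tau^*)^\beta F(\beta),\\
\label{plateau}
\tau_R&\to&\tau^*F(\beta+1)/F(\beta),
\end{eqnarray}
where
\[
F(p)=\int_0^1\frac{u^{p-1}(1-u)}{(1-\tau^*u)^2}\,du=\sum_{n=0}^\infty\frac{(n+1)(\tau^*)^n}{(n+p)(n+p+1)} .
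\]
The amplitude of the rise vanishes as $\tau_\alpha^{-\beta}$, while its mean time tends to a constant fixed by $\beta$ and $k$ alone.

The same expansion locates the thermal line. For $\gamma=1+\varepsilon y$ one has $1-\gamma\hat c=-\varepsilon(y+e^{i\pi\beta})+o(\varepsilon)$. Hence (\ref{density}) approaches a Lorentzian of unit weight, half-width $\varepsilon\sin\pi\beta$ and center $1-\varepsilon\cos\pi\beta$. For $\beta>1/2$ the line overshoots the glass rate after the dip and returns to it from above. For $\beta<1/2$ it arrives from below.

For glycerol, Ref.~\cite{dileonardo} gives $q=0.63~\mu{\rm m}^{-1}$, $\beta=0.65$ and a relative jump of $3.2$ in the isobaric expansivity. For illustration we adopt the round values $\delta=0.8$, $c=1.5$~MJ\,m$^{-3}$K$^{-1}$ and $\lambda=0.29$~W\,m$^{-1}$K$^{-1}$, so that $1/\Gamma_H=13~\mu$s, and we take $k=A/\delta$. Without shear rigidity $\tau^*=0.75$, and the series give $F(0.65)=1.72$ and $F(1.65)=0.68$. The plateau (\ref{plateau}) is then $3.8~\mu$s and the floor (\ref{floor}) is $0.43$. A ratio of $0.4$ between the unrelaxed shear and bulk moduli raises $A$ to $5.4$ \cite{noteshear}. At the same $\delta$ and $\Gamma_H$ this moves the plateau to about $5~\mu$s and the floor to $0.28$. The measured rise time levels off near $4~\mu$s \cite{dileonardo}. Both estimates are consistent with it, and our inputs are too rough to decide between them.

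In conclusion, local equilibrium with any number of internal variables constrains the long-time ISTS signal through the sum rule (\ref{sumG}) and the bound $\Pi\ge\Pi_*$, and, apart from the borderline $\Pi=\Pi_*$, in no other way. The dip, the limit on the rise time and the fading of the tail need neither uniform pressure nor a unit Prigogine-Defay ratio nor a stretched exponential spectrum. Combining ISTS traces with the static jumps of the longitudinal coefficients would test the NET description of supercooled liquids without any assumption on their relaxation functions.

\begin{thebibliography}{99}
\bibitem{noteshear} Let $\kappa$, $\alpha$, $c_p$ and $\mu$ be the unrelaxed isothermal compressibility, isobaric expansivity, isobaric specific heat per unit volume and shear modulus, and let $r=4\mu\kappa/3$. Then \cite{christensen} $J=\kappa/(1+r)$, $a=\alpha/(1+r)$ and $c=c_p-T_0\alpha^2r/[\kappa(1+r)]$. The relaxed coefficients are the isobaric ones, because a liquid has no static rigidity, and so $1+A=(1+r)(1+\Delta\alpha/\alpha)$. The $2\times2$ matrix of the jumps $\Delta J$, $\Delta a$, $\Delta c/T_0$ is the isobaric one plus $(\kappa,\alpha)^{\rm T}(\kappa,\alpha)\,r/[\kappa(1+r)]$. For $\mu>0$ it has rank one, i.e. $\Pi=1$, only if the isobaric ratio is one and $\Delta\kappa/\kappa=\Delta\alpha/\alpha$.
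\bibitem{notefast} Processes that are complete by the end of the acoustic transient are counted in the unrelaxed coefficients.
\bibitem{notecont} In this case $M$ is a positive self-adjoint operator, the $E_n$ are replaced by its spectral measure, and sums become integrals. The sum in (\ref{chi}) becomes $\int(dG/dm)^2dm$, and the signals considered are those with $\int(1+\tau)\,d|G|<\infty$, as (\ref{summ}) and (\ref{chi}) require. In the converse construction $M$ is multiplication by $\tau$ in $L^2(m)$, $e=1$ and $e+w=dG/dm$. The operator $\Theta$ is self-adjoint because it differs from $M$ by a bounded one. In the maximization, $P_*>0$ almost everywhere with respect to $|G|$, and the derivative of $\Phi$ is taken by monotone convergence.
\end{thebibliography}

\end{document}
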